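\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\An}{\mathcal A}
\newcommand{\ee}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\widetilde\kappa}
\newcommand{\LR}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}

\title[Critical well-posedness for a system of qDNLS]{Critical well-posedness and scattering for the Colin--Colin system of quadratic derivative Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger system; Critical regularity; Scattering; Bilinear restriction}

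\begin{document}

\begin{abstract}
We study the quadratic derivative Schr\"odinger system of Colin and Colin on $\R^d$. In all the scaling critical cases left open by Hirayama, Kinoshita, and Okamoto, we prove local well-posedness for arbitrary data and scattering for small data. This includes $H^{1/2}(\R^3)$ in the presence of resonances. We also prove ill-posedness below the critical regularity. These results complete the list of dimensions, coefficients, and Sobolev exponents for which the flow map is smooth. The main tool is an endpoint bilinear restriction estimate in $V^p$, proved by a $TT^*$ argument.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{sys}
\begin{cases}
(i\partial_t+\alpha\Delta)u=-(\nabla\cdot w)v,\\
(i\partial_t+\beta\Delta)v=-(\nabla\cdot\overline w)u,\\
(i\partial_t+\gamma\Delta)w=\nabla(u\cdot\overline v),\\
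(u,v,w)|_{t=0}=U_0,
\end{cases}
\qquad t>0,\ x\in\R^d,
\end{equation}
a model of laser-plasma interaction due to Colin and Colin \cite{CC}. Here $\alpha,\beta,\gamma\in\R\setminus\{0\}$, and $u,v,w$ take values in $\mathbb C^d$. We write $U=(u,v,w)$, $\h^s=(H^s(\R^d))^{3d}$, and $\dot\h^s=(\dot H^s(\R^d))^{3d}$. The linear flow is denoted by $S(t)$. The symmetry $U\mapsto\lambda U(\lambda^2t,\lambda x)$ gives the critical exponent $s_c=\frac d2-1$. Put
\[
\mu=\beta\gamma-\alpha\gamma-\alpha\beta,\qquad \kk=(\alpha-\gamma)(\beta+\gamma).
\]
Note that $\alpha=\beta$ implies $\mu<0$.

We first recall what is known. If $\kk=0$, Hirayama \cite{Hi} showed that the flow map is not $C^2$ in any $\h^s$. For that case, see \cite{HKO22,Ak} on energy methods and \cite{KO} on non-existence. If $\kk\ne0$, the works of Hirayama \cite{Hi}, Hirayama and Kinoshita \cite{HK}, and Hirayama, Kinoshita, and Okamoto \cite{HKO21} give well-posedness by iteration in the ranges of Table~\ref{tab}. In the critical cases of the table, \cite{Hi} also gives small data scattering.

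\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}
\hline
& $d=1$ & $d=2$ & $d=3$ & $d\ge4$\\ \hline
$\mu>0$ & $s\ge0$ & $s\ge s_c$ & $s\ge s_c$ & $s\ge s_c$\\ \hline
$\mu=0$ & $s\ge1$ & $s\ge1$ & $s\ge1$ & $s\ge s_c$\\ \hline
$\mu<0$, $\alpha\ne\beta$ & $s\ge\frac12$ & $s\ge\frac12$ & $s>s_c$ & $s\ge s_c$\\ \hline
$\alpha=\beta$ & $s\ge\frac12$ & $s\ge\frac12$ & $s>s_c$ & $s>s_c$\\ \hline
\end{tabular}
\medskip
\caption{Known ranges for $\kk\ne0$; compare \cite[Tables 1 and 2]{HKO25}.}\label{tab}
\end{table}

In the other direction, the flow map is not $C^2$ if $\mu=0$ and $s<1$, or if $\mu<0$ and $s<\frac12$ \cite{Hi}. It is not $C^3$ if $d=1$, $\mu>0$, and $s<0$ \cite[Theorem 1.1]{HKO21}. The exponent $s=s_c$ was left open in two situations with $\kk\neq0$ (compare (A2)--(A4) in \cite{HKO21}):
\begin{enumerate}
\item[(B1)] $d=3$ and $\mu<0$, including $\alpha=\beta$;
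\item[(B2)] $d\ge4$ and $\alpha=\beta$.
\end{enumerate}

Our first result settles both. The proof also covers the critical cases of \cite{Hi}, so we include them in the statement.

\begin{thm}\label{main}
Let $d\ge2$ and $\kk\ne0$. Assume $\mu>0$ if $d=2$, and $\mu\ne0$ if $d=3$. Let $X=\dot\h^{s_c}$, or $X=\h^s$ with $s\ge s_c$.
\begin{enumerate}
\item[(i)] The problem \eqref{sys} is locally well-posed in $X$. That is, each point of $X$ has a neighborhood and a time $T>0$ such that every $U_0$ in the neighborhood generates a unique solution in the space $Y_T\subset C([0,T);X)$ of Section~\ref{sec:wp}. The map $U_0\mapsto U$ is real analytic.
\item[(ii)] There is $r_0>0$ such that, if $U_0\in X$ and $\|U_0\|_{\dot\h^{s_c}}<r_0$, then one can take $T=\infty$, and $S(-t)U(t)$ converges in $X$ as $t\to\infty$.
\end{enumerate}
\end{thm}

The second result shows that the restriction $s\ge s_c$ does not come from the iteration method. Set
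\[
s_\mu=0\ \text{ if }\mu>0,\qquad s_\mu=1\ \text{ if }\mu=0,\qquad s_\mu=\tfrac12\ \text{ if }\mu<0.
\]

\begin{thm}\label{ill}
Let $d\ge1$.
\begin{enumerate}
\item[(i)] If $s<s_c$ and $s\ne0$, there are times $t_n\to0$ and solutions $U_n\in C([0,t_n];\h^\infty)$ with $\|U_n(0)\|_{\h^s}\to0$ and $\|U_n(t_n)\|_{\h^s}\to\infty$.
\item[(ii)] Suppose that $s=0<s_c$, or that $\kk\ne0$, $\mu\le0$, and $s<s_\mu$. For every $\Lambda>0$ there are times $t_n\to0$ and solutions $U_n,U_n'\in C([0,t_n];\h^\infty)$, with data of size $O(\Lambda)$ in $\h^s$, such that
\[
\|U_n(0)-U_n'(0)\|_{\h^s}\to0,\qquad \|U_n(t_n)-U_n'(t_n)\|_{\h^s}\gtrsim\Lambda.
\]
The implicit constants do not depend on $\Lambda$.
\end{enumerate}
\end{thm}

As usual, a flow map is required to reproduce the $\h^\infty$ solutions. We obtain the full classification sought in \cite{HKO21}.

\begin{cor}
Let $d\ge1$. The problem \eqref{sys} is locally well-posed in $\h^s$ with a smooth flow map if and only if
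\[
\kk\ne0\quad\text{and}\quad s\ge\max\{s_c,s_\mu\}.
\]
If $d\ge2$, $\kk\ne0$, and $s<\max\{s_c,s_\mu\}$, then no flow map is uniformly continuous near the origin.
\end{cor}

Indeed, sufficiency follows from Theorem~\ref{main} and the subcritical entries of Table~\ref{tab}. The negative statements follow from Theorem~\ref{ill}, together with the results quoted above for $\kk=0$ and for $d=1$, $\mu>0$. We do not decide whether a merely continuous flow map exists for $s_c\le s<s_\mu$ or for $s=0<s_c$.

Let us explain what is needed beyond \cite{HK,HKO21}. For $d=3$, those papers estimate resonant interactions by the nonlinear Loomis--Whitney inequality. The sums over angles and modulations then lose logarithms, which cannot be afforded at $s=s_c$. We use only that three resonant waves have pairwise different velocities, and we estimate each pair in $L^{3/2}_{t,x}$ (Proposition~\ref{bil}).

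For $d=3$, the exponent $\frac32$ is the endpoint of Tao's bilinear restriction theorem \cite{Tao}. The endpoint for free waves is treated in preprints of Lee \cite{Lee} and Yang \cite{Ya}. Non-endpoint estimates in $U^p$ and $V^p$ are due to Candy and Herr \cite{CH} and Candy \cite{Ca}. We need the endpoint for two different dispersion coefficients, with both factors in $V^p$ for some $p>2$. We prove it directly, by using one wave as the weight in a Stein--Tomas argument for the other.

The closest result on critical three-dimensional problems is that of Bejenaru, Borges, and Chan \cite{BBC}. They prove small data scattering in $\dot H^{-1/2}(\R^3)$ for the scalar equation with nonlinearity $c_1u^2+c_2\overline u^2$. They also bound a triple product in $L^1_{t,x}$ by $V^2$ norms, but they do so through trilinear restriction estimates. None of the restriction theorems just mentioned is used below.

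\medskip
\noindent{\bf Notation.}
We write $\widehat f$ for the Fourier transform, $\widetilde u$ for the space-time Fourier transform, and $D=-i\nabla$. ``Fourier support'' refers to the spatial variable. Constants, including those in $\ll$ and $\sim$, may depend on $d$, the coefficients, and the exponents. Dyadic numbers range over $2^{\mathbb Z}$. Fix an even $\chi\in C_0^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and let $\psi(t)=\chi(t)-\chi(2t)$. Set $P_N=\psi(|D|/N)$ and $\An_N=\{N/2\le|\xi|\le2N\}$. For a set $C\subset\R^d$, let $P_C=\ee_C(D)$. The multiplier $\chi((\tau+\sigma|\xi|^2)/L)$ is denoted by $Q^\sigma_{<L}$, and $Q^\sigma_{\ge L}=1-Q^\sigma_{<L}$. Given $N_1,N_2,N_3$, we write $M=\min N_j$ and $N=\max N_j$. Operator norms are taken between $L^2$ spaces.

\medskip
Section~\ref{sec:pre} states the key trilinear estimate and collects standard tools. Section~\ref{sec:tri} proves that estimate. Sections~\ref{sec:wp} and~\ref{sec:ill} prove Theorems~\ref{main} and~\ref{ill}.

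\section{Preliminary}\label{sec:pre}

\subsection{Spaces of bounded $p$-variation}

We use the spaces of \cite{KoTa,HHK}.

\begin{defn}
Let $\sigma\ne0$ and $2\le p<\infty$. The space $V^p_\sigma$ consists of all $u:\R\to L^2$ such that $g(t)=e^{-it\sigma\Delta}u(t)$ is right-continuous and
\[
\|u\|_{V^p_\sigma}=\sup_t\|g(t)\|_{L^2}+\sup_{t_0<\dots<t_K}\Big(\sum_k\|g(t_k)-g(t_{k-1})\|_{L^2}^p\Big)^{1/p}<\infty.
\]
An \emph{$n$-step $\sigma$-wave} is a function $\sum_k\ee_{I_k}(t)e^{it\sigma\Delta}f_k$, where $\|f_k\|_{L^2}\le1$ and $\{I_k\}$ is a partition of $\R$ into at most $n$ intervals of the form $[a,b)\cap\R$.
\end{defn}

Conjugation maps $V^p_\sigma$ onto $V^p_{-\sigma}$. Multiplication by $\ee_{[0,T)}$ is bounded on $V^p_\sigma$, uniformly in $T$. From now on
\[
(\sigma_1,\sigma_2,\sigma_3)=(-\alpha,\beta,\gamma).
\]
Thus $\mu=\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1$, and $\kk\ne0$ means $(\sigma_1+\sigma_3)(\sigma_2+\sigma_3)\ne0$. Theorem~\ref{main} rests on the following estimate.

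\begin{prop}\label{tri}
Under the assumptions of Theorem~\ref{main}, there is $\eps>0$ with the following property. If $0<T<\infty$ and $u_j\in V^2_{\sigma_j}$ has Fourier support in $\An_{N_j}$, then
\begin{equation}\label{eq:tri}
N_3\Big|\int_0^T\!\!\int_{\R^d}u_1u_2u_3\,dxdt\Big|\lesssim M^{s_c}\Big(\frac MN\Big)^\eps\min\{1,TM^2\}^\eps\prod_{j=1}^3\|u_j\|_{V^2_{\sigma_j}}.
\end{equation}
\end{prop}

We recall a decomposition of Koch and Tataru (\cite{KoTa}; see also \cite[Proposition 2.5]{HHK}). If $\|u\|_{V^p_\sigma}\le1$, then
\begin{equation}\label{dec}
u=3\sum_{j\ge0}2^{-j}u^{(j)}\quad\text{in }L^\infty_tL^2_x,
\end{equation}
where $u^{(j)}$ is a $\sigma$-wave with $O(2^{pj})$ steps. To obtain it, approximate $g$ by the step function which starts at $g(-\infty)$ and is updated whenever $g$ has moved by more than $2^{-j}$, and then telescope. This construction preserves Fourier supports.

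By \eqref{dec}, a linear or bilinear estimate which holds for step waves with the factor $n^\theta$, or $(n_1n_2)^\theta$, holds in $V^p$ whenever $p\theta<1$. For example, for disjoint sets $C$ and $p>2$,
\begin{equation}\label{cubes}
\Big(\sum_C\|P_Cu\|_{V^p_\sigma}^p\Big)^{1/p}\lesssim\|u\|_{V^2_\sigma},
\end{equation}
because for an $n$-step wave the left side is $\lesssim(\sum_{C,k}\|P_Cf_k\|_{L^2}^p)^{1/p}\le n^{1/p}$.

\subsection{Linear and bilinear estimates}

The bounds
\begin{equation}\label{mod}
\|Q^\sigma_{<L}u\|_{V^2_\sigma}\lesssim\|u\|_{V^2_\sigma},\qquad \|Q^\sigma_{\ge L}u\|_{L^2_{t,x}}\lesssim L^{-1/2}\|u\|_{V^2_\sigma}
\end{equation}
are standard \cite[Corollary 2.18]{HHK}. If $u$ has Fourier support in $\An_N$ and $q\ge\frac{2(d+2)}d$, then
\begin{equation}\label{str}
\|u\|_{L^q_{t,x}}\lesssim N^{\frac d2-\frac{d+2}q}\|u\|_{V^2_\sigma}.
\end{equation}
Indeed, the Strichartz estimates \cite{KT} and Bernstein's inequality give this bound for $n$-step waves with the factor $n^{1/q}$.

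\begin{lemm}\label{L2}
Let $d\ge2$. Let $u\in V^2_\sigma$ and $v\in V^2_{\sigma'}$ have Fourier supports in $\An_{N_1}$ and $\An_{N_2}$. If $N_3\ll N_1\sim N_2$, assume also $\sigma+\sigma'\ne0$. Then
\[
\|P_{\An_{N_3}}(uv)\|_{L^2_{t,x}}\lesssim M^{s_c}(M/N)^{1/4}\|u\|_{V^2_\sigma}\|v\|_{V^2_{\sigma'}}.
\]
\end{lemm}

\begin{proof}
For $M\sim N$, use \eqref{str} with $q=4$. Let $M\ll N$. For free waves, Bourgain's argument \cite{Bo} gives the constant $(M^{d-1}/N)^{1/2}=M^{s_c}(M/N)^{1/2}$; see also \cite[Proposition 2.5]{HKO21}. Namely, almost orthogonality reduces both Fourier supports to cubes of side $M$. On these cubes one fixed partial derivative of $\eta\mapsto\sigma|\eta|^2+\sigma'|\xi-\eta|^2$ has size $N$, and the Cauchy--Schwarz inequality gives the stated constant.

For step waves we thus have the bound $(n_1n_2)^{1/2}M^{s_c}(M/N)^{1/2}$. The $L^4$ estimate gives the bound $(n_1n_2)^{1/4}N^{s_c}$. Take a geometric mean with a small weight on the second bound, and use \eqref{dec}.
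\end{proof}

The resonance function is $\Omega=\sum_{j=1}^3\sigma_j|\xi_j|^2$.

\begin{lemm}\label{res}
Let $\mu\ne0$, $\xi_1+\xi_2+\xi_3=0$, and $|\xi_1|\sim|\xi_2|\sim|\xi_3|\sim N$. Then
\[
|\Omega|\gtrsim N^2\qquad\text{or}\qquad\min_{j\ne k}|\sigma_j\xi_j-\sigma_k\xi_k|\gtrsim N.
\]
If $\mu>0$, the first alternative always holds.
\end{lemm}

\begin{proof}
Let $\{j,k,l\}=\{1,2,3\}$ and suppose $\sigma_j\xi_j=\sigma_k\xi_k=z$. Then $\xi_l=-\frac{\sigma_j+\sigma_k}{\sigma_j\sigma_k}z$. Since $\xi_l\ne0$, we have $\sigma_j+\sigma_k\ne0$ and
\[
\Omega=-z\cdot\xi_l+\sigma_l|\xi_l|^2=\frac{\mu}{\sigma_j+\sigma_k}|\xi_l|^2\ne0.
\]
Homogeneity and compactness give the first claim. The second holds because
\[
\Omega=(\sigma_1+\sigma_3)|\xi_1|^2+2\sigma_3\xi_1\cdot\xi_2+(\sigma_2+\sigma_3)|\xi_2|^2,
\]
and the $2\times2$ matrix of this form has determinant $\mu$.
\end{proof}

\section{Proof of the trilinear estimate}\label{sec:tri}

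The resonant interactions are controlled by the next proposition.

\begin{prop}\label{bil}
Let $d\ge3$, $\sigma,\sigma'\in\R\setminus\{0\}$, and $2\le p<\frac{15}7$. There is $c_0>0$ such that the following holds. Let $\xi_0,\eta_0\in\R^d$ and
\[
\V=|\sigma\xi_0-\sigma'\eta_0|,\qquad0<\rho\le c_0\V,\qquad A=\rho^{s_c-1}(\rho/\V)^{\frac2{d+1}}.
\]
If $u$ and $w$ have Fourier supports in the balls $B(\xi_0,\rho)$ and $B(\eta_0,\rho)$, then
\[
\|uw\|_{L^{3/2}(\R^{1+d})}\lesssim A^{2/3}\|u\|_{V^p_\sigma}\|w\|_{V^p_{\sigma'}}.
\]
\end{prop}

Its proof is given in Subsection~\ref{sec:key}. We first deduce the trilinear estimate from it.

\begin{proof}[Proof of Proposition~\ref{tri}]
Normalize $\|u_j\|_{V^2_{\sigma_j}}=1$. By Bernstein's inequality, the left side of \eqref{eq:tri} is $\lesssim NTM^{d/2}=M^{s_c}(N/M)TM^2$. By taking a geometric mean, it therefore suffices to prove \eqref{eq:tri} without the factor $\min\{1,TM^2\}^\eps$. We multiply each $u_j$ by $\ee_{[0,T)}$ and integrate over $\R^{1+d}$. The integral vanishes unless the two largest frequencies, say $N_k$ and $N_l$, are comparable.

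\medskip
\noindent\underline{Case 1: $M\ll N$ and $\sigma_k+\sigma_l\ne0$.}

Here $\Omega=(\sigma_k+\sigma_l)|\xi_k|^2+O(MN)$, so $|\Omega|\ge cN^2$ for the interacting frequencies. With $L=cN^2/8$, we get $\int\prod_jQ^{\sigma_j}_{<L}u_j=0$. What remains is a sum of three integrals. Each contains one factor $Q^{\sigma_j}_{\ge L}u_j$, and its other factors have the form $u_i$ or $Q^{\sigma_i}_{<L}u_i$. We estimate the first factor in $L^2$ by \eqref{mod}, and the product of the other two by Lemma~\ref{L2}. This gives the bound $N_3N^{-1}M^{s_c}(M/N)^{1/4}$, which suffices.

\medskip
\noindent\underline{Case 2: $M\ll N$ and $\sigma_k+\sigma_l=0$.}

Since $\kk\ne0$, we have $\{k,l\}=\{1,2\}$, $N_3=M$, and $\alpha=\beta$. Hence $\mu<0$ and $d\ge3$. If $\xi_j\in\An_{N_j}$ and $\sum\xi_j=0$, then
\[
|\sigma_1\xi_1-\sigma_2\xi_2|=|\alpha\xi_3|\sim M,\qquad|\sigma_j\xi_j-\sigma_3\xi_3|\sim N\quad(j=1,2).
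\]
Tile $\R^d$ by cubes of side $c'M$, with $c'$ small. A triple of cubes $(C_1,C_2,C_3)$ contributes only if it contains such a point $(\xi_1,\xi_2,\xi_3)$. Then Proposition~\ref{bil} applies to each pair among the functions $z_j=P_{C_j}u_j$, with balls centered at the $\xi_j$. By H\"older's inequality,
\begin{equation}\label{hold}
\int|z_1z_2z_3|\le\prod_{i<j}\|z_iz_j\|_{L^{3/2}}^{1/2}\lesssim M^{s_c-1}\Big(\frac MN\Big)^{\frac4{3(d+1)}}\prod_j\|z_j\|_{V^p_{\sigma_j}}.
\end{equation}
There are $O(1)$ choices of $C_3$ and $O((N/M)^d)$ choices of $C_1$. Each of $C_1,C_2$ determines the other up to $O(1)$ choices. By H\"older's inequality and \eqref{cubes}, the sum over the triples costs a factor $(N/M)^{d(1-2/p)}$. For $p>2$ close to $2$, this is smaller than the gain in \eqref{hold}.

\medskip
\noindent\underline{Case 3: $M\sim N$.}

If $d\ge4$, then \eqref{str} with $q=3$ gives $\int|u_1u_2u_3|\lesssim N^{s_c-1}$. If $d=2$, then $|\Omega|\gtrsim N^2$ by Lemma~\ref{res}, and the argument of Case 1 applies.

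If $d=3$, decompose each $\An_{N_j}$ into $O(1)$ pieces using cubes of side $c'N$, with $c'$ small. By Lemma~\ref{res}, every contributing triple of cubes satisfies one of two alternatives. Either $|\Omega|\gtrsim N^2$ on it, and we argue as in Case 1. Or all three relative velocities have size $N$, and we use \eqref{hold} with $p=2$.
\end{proof}

\subsection{Proof of the key proposition}\label{sec:key}

We keep the notation of Proposition~\ref{bil}. Let $\chi_0(\xi)=\chi(|\xi-\xi_0|/\rho)$. For dyadic $R$, define
\[
Ef(t)=e^{it\sigma\Delta}\chi_0(D)f,\qquad K_RF(t)=\int_\R\psi\Big(\frac{t-t'}R\Big)e^{i(t-t')\sigma\Delta}\chi_0(D)^2F(t')\,dt'.
\]
On any bounded time interval, $E$ is bounded into $L^2_{t,x}$ and $EE^*=\sum_RK_R$. The $TT^*$ arguments below are carried out on such an interval, with constants independent of it. The operator $K_R$ is the space-time Fourier multiplier with symbol
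\[
m_R(\tau,\xi)=R\,\widehat\psi\big(R(\tau+\sigma|\xi|^2)\big)\chi_0(\xi)^2.
\]
In particular, $\|K_R\|\lesssim R$.

\begin{lemm}\label{disp}
For $j=1,2$, let $w_j=e^{it\sigma'\Delta}g_j$, where $\|g_j\|_{L^2}\le1$ and $\widehat g_j$ is supported in $B(\eta_0,\rho)$. Then
\begin{equation}\label{disp1}
\big\||w_1|K_R|w_2|\big\|\lesssim\V^{-1}R^{-\frac{d-1}2},
\end{equation}
and consequently
\begin{equation}\label{disp2}
\big\||w_1|K_R|w_2|\big\|\lesssim A^2R^{-1}.
\end{equation}
\end{lemm}

\begin{proof}
Since $|w_j|\lesssim\rho^{d/2}$, the norm is $O(\rho^dR)$. The geometric mean of this bound and \eqref{disp1}, with weight $\frac4{d+1}\le1$ on the latter, is \eqref{disp2}. It remains to prove \eqref{disp1}. We may replace the operator by $w_1K_R\overline{w_2}$, which has the same norm.

Write $\eta^*=(-\sigma'|\eta|^2,\eta)$. By Plancherel's theorem, $\LR{w_1K_R(\overline{w_2}F),G}$ is a constant multiple of
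\[
\iiint m_R(\zeta)\,\overline{\widehat g_2(\eta_2)}\,\widetilde F(\zeta+\eta_2^*)\,\widehat g_1(\eta_1)\,\overline{\widetilde G(\zeta+\eta_1^*)}\,d\eta_1d\eta_2d\zeta.
\]
We substitute $Z=\zeta+\eta_1^*+\eta_2^*$, and we pair $F$ with $g_1$ and $G$ with $g_2$. The integral becomes
\[
\int\Big(\iint m_R(Z-\eta_1^*-\eta_2^*)F_Z(\eta_1)\overline{G_Z(\eta_2)}\,d\eta_1d\eta_2\Big)dZ,
\]
where
\[
F_Z(\eta)=\widetilde F(Z-\eta^*)\widehat g_1(\eta),\qquad G_Z(\eta)=\widetilde G(Z-\eta^*)\widehat g_2(\eta).
\]
By Fubini's theorem, $\int\|F_Z\|_{L^2}^2\,dZ\lesssim\|F\|_{L^2}^2$, and the same holds for $G$. So it suffices to show, uniformly in $Z=(\tau,\xi)$, that the kernel $m_R(Z-\eta_1^*-\eta_2^*)$ defines an operator of norm $O(\V^{-1}R^{-(d-1)/2})$ on $L^2(B(\eta_0,\rho))$.

The factor $\chi_0(\xi-\eta_1-\eta_2)^2$ vanishes unless $|\xi-2\eta_0-\xi_0|\le4\rho$, which we now assume. The function $\chi_0^2$ is the Fourier transform of a function with $L^1$ norm $O(1)$. The factor is therefore a superposition of products of unimodular functions of $\eta_1$ and of $\eta_2$, and it can be dropped.

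Put $\eta_j=\eta_0+\V y_j$ and $\Theta=R\V^2$. The remaining kernel is $R\widehat\psi(\Theta\Phi)$, where $|y_j|\le c_0$ and
\[
\Phi(y_1,y_2)=a+2b\cdot(y_1+y_2)+\sigma'(|y_1|^2+|y_2|^2)+\sigma|y_1+y_2|^2.
\]
Here $a\in\R$ depends on $Z$, and $b=(\sigma'\eta_0-\sigma(\xi-2\eta_0))/\V$ satisfies $|b|=1+O(c_0)$. We claim that
\begin{equation}\label{osc}
\Big|\iint_{|y_1|,|y_2|\le c_0}\widehat\psi(\Theta\Phi)f_1(y_1)f_2(y_2)\,dy_1dy_2\Big|\lesssim\Theta^{-\frac{d+1}2}\|f_1\|_{L^2}\|f_2\|_{L^2}.
\end{equation}
This gives the norm bound $\V^dR\,\Theta^{-(d+1)/2}=\V^{-1}R^{-(d-1)/2}$, as required.

The claim is trivial for $\Theta\le1$. If $|a|\ge c_0^{1/2}$, then $|\Phi|\ge c_0^{1/2}/2$, and the claim follows from the rapid decay of $\widehat\psi$.

For $|a|\le c_0^{1/2}$ we use a standard device from the theory of generalized Radon transforms \cite[Chapter XI, \S3]{St}. Take $\vartheta\in C_0^\infty((1,2))$ with integral one. Then
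\[
\widehat\psi(\Theta\Phi)=\iint e^{-i\Theta r_1r_2\Phi(y_1,y_2)}\psi(r_1r_2)\,r_2\,\vartheta(r_2)\,dr_1dr_2,
\]
and $|r_1|\sim r_2\sim1$ on the support of the integrand. The mixed Hessian of $r_1r_2\Phi$ with respect to $(r_1,y_1)$ and $(r_2,y_2)$ has determinant
\[
(2\sigma r_1r_2)^d\Big(\Phi-\frac{\nabla_{y_1}\Phi\cdot\nabla_{y_2}\Phi}{2\sigma}\Big)=(2\sigma r_1r_2)^d\Big(-\frac2\sigma+O(c_0^{1/2})\Big)
\]
for $|y_j|\le2c_0$. This is bounded away from zero when $c_0$ is small.

H\"ormander's theorem (\cite{Ho}; \cite[Chapter IX, \S1]{St}) states that a kernel $e^{i\Theta\Psi}h$ on $\R^n\times\R^n$ has operator norm $O(\Theta^{-n/2})$ if $h\in C_0^\infty$ and the mixed Hessian of the smooth real phase $\Psi$ is invertible on the support of $h$. We insert the cutoffs $\chi(|y_j|/c_0)$ and apply it with $n=d+1$. The constant is uniform because $(a,b)$ ranges over a compact set. This proves \eqref{osc}.
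\end{proof}

We next turn \eqref{disp2} into weighted estimates. The summation over level sets follows the idea of Keel and Tao \cite{KT}. The improvement in \eqref{w2} is what allows us to reach $V^2$.

\begin{lemm}\label{weight}
Let $w$ be an $n$-step $\sigma'$-wave, with intervals $I_k$ and Fourier support in $B(\eta_0,\rho)$. Set $W=|w|/A$ and
\[
\mathcal G=\bigcup_k\{(t,x):t\in I_k,\ W(t,x)>|I_k|^{-1}\},
\]
where $1/\infty=0$. Then
\begin{align}
\int_{\R^{1+d}}W|Ef|^2&\lesssim n^{1/2}\|f\|_{L^2}^2,\label{w1}\\
\int_{\mathcal G}W|Ef|^2&\lesssim(n\log2n)^{1/3}\|f\|_{L^2}^2.\label{w2}
\end{align}
\end{lemm}

\begin{proof}
For dyadic $\lambda$, let $X_\lambda=\{\lambda<W\le2\lambda\}$ in the proof of \eqref{w1}. In the proof of \eqref{w2}, let $X_\lambda$ be the intersection of this set with $\mathcal G$. By \eqref{disp2}, each block $\ee_{I_k}WK_RW\ee_{I_l}$ has norm $O(R^{-1})$. There are at most $n$ blocks in each row and column, so
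\begin{equation}\label{a}
\|\ee_{X_\lambda}K_R\ee_{X_{\lambda'}}\|\lesssim\frac n{\lambda\lambda'R}.
\end{equation}

We first show that
\begin{equation}\label{b}
\|\ee_{X_\lambda}E\|^2\le\sum_R\|\ee_{X_\lambda}K_R\ee_{X_\lambda}\|\lesssim\frac B\lambda,
\end{equation}
with $B=n^{1/2}$ in the first case and $B=\log2n$ in the second. In the first case, the sum is $\lesssim\sum_R\min\{R,n\lambda^{-2}R^{-1}\}\lesssim n^{1/2}/\lambda$.

In the second case, $X_\lambda$ meets only intervals with $|I_k|>1/(2\lambda)$. A block vanishes unless its two intervals are within distance $2R$. Each row and column therefore contains $O(\min\{n,1+\lambda R\})$ nonzero blocks. The sum in \eqref{b} is thus bounded by a constant times
\[
\sum_{R\le1/\lambda}R+\sum_{1/\lambda<R\le n/\lambda}\frac1\lambda+\sum_{R>n/\lambda}\frac n{\lambda^2R}\lesssim\frac{\log2n}\lambda.
\]

Next, Fourier inversion for $\psi$ gives
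\[
K_RF=\frac1{2\pi}\int R\widehat\psi(R\theta)e^{it\theta}Ef_\theta\,d\theta,\qquad f_\theta=\int e^{-it'\theta}e^{-it'\sigma\Delta}\chi_0(D)F(t')\,dt'.
\]
By Plancherel's theorem, $\int\|f_\theta\|_{L^2}^2\,d\theta\lesssim\|F\|_{L^2}^2$. Hence \eqref{b} and the Cauchy--Schwarz inequality in $\theta$ yield
\begin{equation}\label{c}
\|\ee_{X_\lambda}K_R\|\lesssim(BR/\lambda)^{1/2}.
\end{equation}

We sum the minimum of \eqref{a} and \eqref{c} over $R$, using $\sum_R\min\{xR^{1/2},y/R\}\lesssim x^{2/3}y^{1/3}$. The result is
\[
(\lambda\lambda')^{1/2}\|\ee_{X_\lambda}EE^*\ee_{X_{\lambda'}}\|\lesssim(Bn)^{1/3}(\lambda'/\lambda)^{1/6}.
\]
The left side is symmetric in $\lambda$ and $\lambda'$, so the last factor can be replaced by $\min\{\lambda/\lambda',\lambda'/\lambda\}^{1/6}$. The sets $X_\lambda$ are disjoint. Schur's test therefore gives
\[
\Big\|\sum_\lambda\lambda^{1/2}\ee_{X_\lambda}E\Big\|^2\lesssim(Bn)^{1/3}.
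\]
For the two values of $B$, this is \eqref{w1} and \eqref{w2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bil}]
First let $u$ be a free wave with $\|u(0)\|_{L^2}\le1$, so that $u=Eu(0)$. Let $w$ and $\mathcal G$ be as in Lemma~\ref{weight}.

The hypotheses of the proposition are symmetric in the two waves. We can therefore apply \eqref{w1} with the one-step weight $|u|/A$ to each of the free waves that make up $w$. This gives $\int|u||w|^2\lesssim nA$. By the definition of $\mathcal G$, we also have
\[
\int_{\mathcal G^c}|w|^3\le\sum_{|I_k|<\infty}\frac A{|I_k|}\int_{I_k}\|w(t)\|_{L^2}^2\,dt\le nA.
\]
H\"older's inequality and Lemma~\ref{weight} now give
\begin{align*}
\int|uw|^{3/2}&\le\Big(\int_{\mathcal G}|u|^2|w|\Big)^{\frac12}\Big(\int|u||w|^2\Big)^{\frac12}+\Big(\int|u|^2|w|\Big)^{\frac34}\Big(\int_{\mathcal G^c}|w|^3\Big)^{\frac14}\\
&\lesssim A\big(n^{2/3}(\log2n)^{1/6}+n^{5/8}\big)\lesssim An^{7/10}.
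\end{align*}

Now let $u$ have $m$ steps. By symmetry, assume $m\le n$. On the $i$-th interval of $u$, the function $w$ agrees with an $n_i$-step wave, where $\sum_in_i\le m+n$. Hence
\[
\int|uw|^{3/2}\lesssim A\sum_in_i^{7/10}\le Am^{3/10}(2n)^{7/10}.
\]
In particular, $\|uw\|_{L^{3/2}}\lesssim A^{2/3}(mn)^{7/15}$. Since $\frac7{15}p<1$, the decomposition \eqref{dec} completes the proof.
\end{proof}

\section{Proof of the well-posedness}\label{sec:wp}

Let $0<T\le\infty$. For $U=(u,v,w)$ on $[0,T)$, extended by zero, set
\[
\|U\|_V=\|u\|_{V^2_\alpha}+\|v\|_{V^2_\beta}+\|w\|_{V^2_\gamma},\qquad\|U\|_\omega=\Big(\sum_N\omega(N)^2\|P_NU\|_V^2\Big)^{1/2}.
\]
Let $\omega_X(N)=N^{s_c}$ if $X=\dot\h^{s_c}$, and $\omega_X(N)=\LR N^s$ if $X=\h^s$. Define the Banach space
\[
Y_T=\{U\in C([0,T);X):\|U\|_{\omega_X}<\infty\}.
\]
We also use the weight $\omega_T(N)=N^{s_c}\min\{1,TN^2\}^\eps$, which is at most $\omega_X(N)$.

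\begin{proof}[Proof of Theorem~\ref{main}]
Write Duhamel's formula as $U=S(t)U_0+\B(U,U)$, where $\B$ is symmetric and real bilinear.

Consider $g(t)=\int_0^te^{-it'\sigma\Delta}F(t')\,dt'$ and a partition $\{t_k\}$. The $\ell^2$ norm of the increments of $g$ equals the pairing of $F$ with $\sum_k\ee_{[t_{k-1},t_k)}e^{it\sigma\Delta}f_k$, for some $f_k$ with $\sum\|f_k\|_{L^2}^2\le1$. This test function has $V^2_\sigma$ norm $O(1)$. For each equation in \eqref{sys}, after conjugation or integration by parts, the pairing has the form $\int(\nabla\cdot w)\,v\cdot\overline u$. Proposition~\ref{tri} thus gives
\[
\|P_{N_1}\B(P_{N_2}U,P_{N_3}U')\|_V\lesssim\omega_T(M)(M/N)^\eps\|P_{N_2}U\|_V\|P_{N_3}U'\|_V.
\]

Let $\omega$ be $\omega_X$ or $\omega_T$. Both weights are nondecreasing and satisfy $\omega(2N)\lesssim\omega(N)$, uniformly in $T$. If $N_2\lesssim N_1\sim N_3$, the factor $(M/N)^\eps$ allows us to sum in $N_2$. The case $N_3\lesssim N_1\sim N_2$ is symmetric. If $N_1\ll N_2\sim N_3$, we use $\omega(N_1)\omega_T(N_1)\le\omega_T(N_2)\omega(N_3)$, sum in $N_1$, and apply the Cauchy--Schwarz inequality. Altogether,
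\begin{equation}\label{tame}
\|\B(U,U')\|_\omega\lesssim\|U\|_{\omega_T}\|U'\|_\omega+\|U\|_\omega\|U'\|_{\omega_T}.
\end{equation}
In particular, $\B$ extends continuously from finite dyadic sums to $Y_T\times Y_T$.

For $\theta>0$, give $Y_T$ the equivalent norm $\|U\|_{(\theta)}=\|U\|_{\omega_T}+\theta\|U\|_{\omega_X}$. By \eqref{tame},
\[
\|\B(U,U')\|_{(\theta)}\le C_0\|U\|_{(\theta)}\|U'\|_{(\theta)},
\]
with $C_0$ independent of $T$ and $\theta$. Suppose that
\begin{equation}\label{small}
\|S(t)U_0\|_{(\theta)}<1/(8C_0).
\end{equation}
Then $U\mapsto S(t)U_0+\B(U,U)$ is a contraction on the ball of radius $1/(4C_0)$. Condition \eqref{small} defines an open subset of $X$. On it the fixed point is real analytic in $U_0$, by the implicit function theorem.

Given $U_0\in X$, choose $\theta$ so that $\theta\|U_0\|_X$ is small. We have
\[
\|S(t)U_0\|_{\omega_T}^2\lesssim\sum_NN^{2s_c}\min\{1,TN^2\}^{2\eps}\|P_NU_0\|_{L^2}^2.
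\]
The right side tends to zero as $T\to0$. For $T=\infty$ it is $O(\|U_0\|_{\dot\h^{s_c}}^2)$. This gives \eqref{small} in both (i) and (ii).

Let $U,U'\in Y_T$ be solutions with the same data. On a shorter interval $[0,T')$, \eqref{tame} gives
\[
\|U-U'\|_{\omega_{T'}}\lesssim\|U+U'\|_{\omega_{T'}}\|U-U'\|_{\omega_{T'}}.
\]
By dominated convergence, $\|U+U'\|_{\omega_{T'}}\to0$ as $T'\to0$. So $U=U'$ near $t=0$. Time translation and continuity give uniqueness on $[0,T)$.

Finally, let $T=\infty$. Each $S(-t)P_NU(t)$ has bounded $2$-variation, so it converges in $L^2$ as $t\to\infty$. Since $\|U\|_{\omega_X}<\infty$, it follows that $S(-t)U(t)$ converges in $X$.
\end{proof}

\section{Norm inflation and the lack of uniform continuity}\label{sec:ill}

We approximate \eqref{sys} by the three-wave ODE. Small dispersion limits and multiphase expansions were used to prove ill-posedness in \cite{CCT} and \cite{CDS}. Reductions to ODEs were used for \eqref{sys} on the torus in \cite{HKO25}.

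In this section $N$ and $R$ are positive real parameters. Let $k\in\R$, and let $J$ be a positive diagonal matrix. Set
\[
\theta_2=(k-1)Nx_1-\beta(k-1)^2N^2t,\qquad\theta_3=Nx_1-\gamma N^2t,\qquad\theta_1=\theta_2+\theta_3.
\]
We look for solutions of the form
\begin{equation}\label{ans}
U=R\big(e^{i\theta_1}a(\tau,y),\,e^{i\theta_2}b(\tau,y),\,e^{i\theta_3}c(\tau,y)\big),\quad\tau=RNt,\quad y=NJ(x-2\gamma Nte_1).
\end{equation}
With $\mathbf p=e_1+JD_y$, the system \eqref{sys} becomes the following system for $\mathbf a=(a,b,c)$:
\begin{equation}\label{env}
\begin{cases}
\partial_\tau a+i\ell_1(D)a=-(\mathbf p\cdot c)b,\\
\partial_\tau b+i\ell_2(D)b=\overline{(\mathbf p\cdot c)}\,a,\\
\partial_\tau c+i\ell_3(D)c=\mathbf p(a\cdot\overline b).
\end{cases}
\end{equation}
Here, with $q(k)=\alpha k^2-\beta(k-1)^2-\gamma$,
\begin{align*}
\ell_1(\xi)&=\tfrac NR\big(q(k)+2(\alpha k-\gamma)\,e_1\cdot J\xi+\alpha|J\xi|^2\big),\\
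\ell_2(\xi)&=\tfrac NR\big(2(\beta(k-1)-\gamma)\,e_1\cdot J\xi+\beta|J\xi|^2\big),\qquad\ell_3(\xi)=\tfrac NR\gamma|J\xi|^2.
\end{align*}
Let $\phi(y)=e^{-|y|^2}$ and $r\ge0$. If $J$ and the $\ell_j$ are replaced by zero, then \eqref{env} has the solution $\mathbf a^0=(a^0,b^0,c^0)$ given by
\[
a^0=\phi\tanh(r-\tau\phi)\,e_1,\qquad b^0=c^0=\phi\sech(r-\tau\phi)\,e_1.
\]

\begin{lemm}\label{app}
Fix $r\ge0$ and $\tau_*>0$. There is $\rho>0$ such that, if
\[
h:=\|J\|+\max_j\sup_\xi\LR\xi^{-2}|\ell_j(\xi)|
\]
is small enough, then \eqref{env} has a solution on $[0,\tau_*]$ with $\mathbf a(0)=\mathbf a^0(0)$ and
\[
\sup_{0\le\tau\le\tau_*}\|e^{\rho|D|}(\mathbf a-\mathbf a^0)(\tau)\|_{L^2}\le C_{r,\tau_*}h.
\]
\end{lemm}

\begin{proof}
For $|z|\le1$ we have $|\operatorname{Im}\phi(y+iz)|\lesssim|z|$. So, for small $\rho$, the profile $\mathbf a^0$ extends holomorphically to $|\operatorname{Im}y|\le3\rho$ with Gaussian decay, uniformly in $\tau\in[0,\tau_*]$. Thus $|\widehat{\mathbf a^0}(\tau,\xi)|\lesssim e^{-3\rho|\xi|}$. For $K\ge1$, consider the norm
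\[
\|\mathbf f\|_*=\Big\|\LR\xi^{d+1}\sup_{0\le\tau\le\tau_*}e^{-K\tau+\rho(2-\tau/\tau_*)|\xi|}|\widehat{\mathbf f}(\tau,\xi)|\Big\|_{L^2_\xi}.
\]

Let $\mathcal I$ be the symmetric bilinear Duhamel operator of \eqref{env}. For $h\le1$, input frequencies $\xi',\xi''$, and output frequency $\xi$, the symbol of the nonlinearity is
\[
O\big((1+h|\xi|)\min\{\LR{\xi'},\LR{\xi''}\}\big).
\]
The $\ell_j$ are real, and the exponential weight in $\xi$ is submultiplicative. The time integral gains the factor $(K+\rho|\xi|/\tau_*)^{-1}$. Since $\LR\xi^{-d}\in L^2$, Young's inequality gives
\[
\|\mathcal I(\mathbf a^0,\mathbf f)\|_*\le C(K^{-1}+h)\|\mathbf f\|_*,\qquad\|\mathcal I(\mathbf f,\mathbf g)\|_*\le Ce^{K\tau_*}\|\mathbf f\|_*\|\mathbf g\|_*,
\]
with $C$ independent of $K$ and $h$.

The equation for $\mathbf f=\mathbf a-\mathbf a^0$ is
\[
\mathbf f=\mathbf e+2\mathcal I(\mathbf a^0,\mathbf f)+\mathcal I(\mathbf f,\mathbf f).
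\]
Here $\mathbf e$ is the Duhamel integral of those terms of \eqref{env} which contain $\ell_j$ or $J$, evaluated at $\mathbf a^0$. Hence $\|\mathbf e\|_*\le Ch$. Fix $K$ large, and then take $h$ small. The right side is then a contraction on the ball $\|\mathbf f\|_*\le2Ch$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ill}]
Fix $\Lambda>0$, $r$, and $\tau_*$. For small $\delta>0$, we choose the parameters according to the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c}
&k&J&R&RN^{s-\frac d2}(\det J)^{-\frac12}\\ \hline
s<s_c&0&\delta I&N/\delta&\delta^{-1-\frac d2}N^{s-s_c}\\
\mu<0,\ s<\frac12&q(k)=0&\operatorname{diag}(N^{-2},N^{-1},\dots,N^{-1})&(\delta N)^{-1}&\delta^{-1}N^{s-\frac12}\\
\mu=0,\ s<1&\gamma/\alpha&N^{-1}I&(\delta N)^{-1}&\delta^{-1}N^{s-1}
\end{array}
\]
In the second row, $q$ has a real root: its discriminant is $-4\mu$, and if $\alpha=\beta$ it is linear with slope $2\beta$. In the third row, $\alpha k=\beta(k-1)=\gamma$, so again $q(k)=0$. In these two rows $k\ne0,1$, because $q(0)q(1)=-\kk\ne0$.

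We determine $N$ by setting the last column equal to $\Lambda$. As $\delta\to0$, we then have $N\to\infty$, $h\to0$, and $t_*:=\tau_*/(RN)\to0$. Moreover, $N$ is bounded by a power of $\|J\|^{-1}$. Lemma~\ref{app} and \eqref{ans} give a solution $U\in C([0,t_*];\h^\infty)$.

Each component of $U$ has an envelope $f\in\{a,b,c\}$ and a carrier frequency $\nu Ne_1$, where $\nu=k$, $k-1$, or $1$, respectively. Its $H^s$ norm equals
\begin{equation}\label{norm}
\Lambda\big\|(N^{-2}+|\nu e_1+JD|^2)^{s/2}f(\tau)\big\|_{L^2}.
\end{equation}
By the exponential decay in Lemma~\ref{app}, the region $|\xi|>\|J\|^{-1/2}$ contributes $o(1)$. Let $f^0$ be the corresponding component of $\mathbf a^0$. As $\delta\to0$, the quantity \eqref{norm} therefore tends to
\[
\begin{cases}
\Lambda|\nu|^s\|f^0(\tau)\|_{L^2}&\text{if }\nu\ne0\text{ or }s=0\quad(\text{with }0^0=1),\\
0&\text{if }\nu=0\text{ and }s>0,\\
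\infty&\text{if }\nu=0,\ s<0,\text{ and }f^0(\tau)\ne0.
\end{cases}
\]
In each case below, we fix $\Lambda$ and $r$ first and then take $\delta$ small.

\medskip
\noindent\underline{Case 1: $s<\min\{0,s_c\}$.}

Use the first row, with $r=0$ and $\tau_*=1$. Then $u(0)=0$ and $\|U(0)\|_{\h^s}\lesssim\Lambda$. On the other hand, $\|u(t_*)\|_{H^s}\to\infty$ as $\delta\to0$. Letting $\Lambda\to0$ proves (i) for negative $s$.

\medskip
\noindent\underline{Case 2: $0<s<s_c$.}

Use the first row, with $r\ge1$, $\tau_*=2r$, and $\Lambda=e^{r/2}$. The set $\{|1-2\phi|\le\frac1{2r}\}$ has measure $\gtrsim r^{-1}$, so $\|c^0(\tau_*)\|_{L^2}\gtrsim r^{-1/2}$. For small $\delta$ we obtain
\[
\|U(0)\|_{\h^s}\lesssim e^{-r/2},\qquad\|w(t_*)\|_{H^s}\gtrsim r^{-1/2}e^{r/2}.
\]
Letting $r\to\infty$ completes the proof of (i).

\medskip
\noindent\underline{Case 3: the cases in (ii).}

Use the appropriate row, with $r\ge1$ and $\tau_*=2r$. Compare $U$ with the exact solution $U'=(e^{it\alpha\Delta}u(0),0,0)$. Its first envelope is $e^{-i\tau\ell_1(D)}a^0(0)$, which tends to $a^0(0)$ in the norm of Lemma~\ref{app}. On the set $\{\phi\ge\frac12\}$ we have $|a^0(\tau_*)-a^0(0)|\ge\frac12\tanh1$. Hence, for small $\delta$,
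\[
\|U(0)\|_{\h^s}\lesssim\Lambda,\qquad\|U(0)-U'(0)\|_{\h^s}\lesssim\Lambda e^{-r},\qquad\|U(t_*)-U'(t_*)\|_{\h^s}\gtrsim\Lambda,
\]
with constants independent of $r$ and $\Lambda$. Letting $r\to\infty$ proves (ii).
\end{proof}

\end{document}
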